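\documentclass[12pt]{iopart}

\usepackage{iopams}

\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\bqn}{\begin{eqnarray}}
\newcommand{\eqn}{\end{eqnarray}}
\newcommand{\lb}{\label}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{result}{Result}

\begin{document}

\title{TRANSLATING CYLINDERS: STATIC EXTERIOR AND SHARP MASS BOUND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider matter in stationary motion along a fixed direction, with any velocity profile, and determine which vacuum fields it can produce. We assume that the null energy condition holds along the two axial null directions and is not identically saturated along either. The exterior of a regular cylinder is then globally static, for any cosmological constant $\Lambda$. For $\Lambda=0$ an exterior of infinite extent is a Levi-Civita spacetime with mass parameter $0<\sigma<1$. The same is true of the asymptotic field of a source of arbitrary cross section, if that field is a cylindrical vacuum. A perfect fluid with $0\le p\le w\mu$ obeys $\sigma<2w/(1+3w)$, and for $w\le1$ we construct regular shearing sources for every positive $\sigma$ below this bound. Finally, we extend the non-existence of translating dust to configurations without axial symmetry, and show that regular translating dust cylinders exist if and only if $\Lambda>0$.
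\end{abstract}

\maketitle

\section{Introduction}

The vacuum fields of infinite cylinders are among the oldest exact solutions of General Relativity, but relating their parameters to a source remains delicate (see \cite{BSW,SW} for reviews).

In the static case the field is that of Levi-Civita \cite{LC}, whose parameter $\sigma$ is the mass per unit length when it is small. Thin shells satisfying the energy conditions cover the range $0\le\sigma\le1$ \cite{WSS}. Static perfect fluid cylinders obey $0\le\sigma<1/2$, as shown by Bi\v{c}\'ak, Ledvinka, Schmidt and \v{Z}ofka \cite{BLSZ}, and can come arbitrarily close to $1/2$ \cite{Philbin}. With a cosmological constant the static vacuum becomes that of Linet and Tian \cite{Linet,Tian}.

Rotation leads to the Lewis metrics \cite{Lewis}. Those of the Weyl class are locally, but in general not globally, static \cite{Frehland,Stachel}, and those of the Lewis class are not even locally static. Ordinary matter produces both classes, as the rotating dust of van Stockum shows \cite{VS}.

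Less is known about motion along the axis. Gleiser and Tiglio \cite{GT} obtained the vacuum metrics, which include boosted Levi-Civita fields (see also \cite{LB}) and an exotic family with closed causal curves. They found that, under certain restrictions, a source of the exotic family must violate the dominant energy condition, and they treated concentric shells explicitly. Griffiths and Santos \cite{GS} proved that a rigidly translating perfect fluid with a regular axis is static in a suitable frame.

C\'el\'erier, Chan, da Silva and Santos \cite{CCSS} asked whether translation can still be removed from the exterior when the source has shear. They studied the Lewis metric with $z$ and $\phi$ interchanged, and found geodesics at rest or parallel to the axis, which they tentatively attributed to frame dragging. They also showed that there is no translating dust cylinder with a regular axis, and left the construction of sources open. The reviews \cite{BSW,SW} list dragging by translation as an unsettled question.

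Here we answer these questions. We exclude every non-static exterior by means of the null energy condition, for any $\Lambda$. For $\Lambda=0$ we then remove the axial symmetry of the source, which all the works above assume. We also turn the dust theorem of \cite{CCSS} into a sharp inequality, which gives the least pressure able to support a given $\sigma$. It is a cylindrical analogue of Andr\'easson's bound for spheres \cite{Andreasson}, and it improves $\sigma<1/2$ even for static fluids. One ingredient comes from another subject. For static warped metrics, Gubser \cite{Gubser} noted that the null energy condition forbids a maximum of the coordinate speed of light. We use a stationary version of this idea, in which the two axial null directions are treated separately.

Section 2 contains the field equations and the vacuum solutions. In section 3 we determine the exterior field and its axial geodesics, derive the mass bound and construct sources showing that it is sharp. Dust is treated in section 4, and section 5 gives our conclusions.

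\section{Translation and the Lewis metrics}

\subsection{Field equations}

A translating system is invariant under shifts of $t$ and $z$ and under $(t,z)\to(-t,-z)$. We write its metric as
\bq
ds^2=\gamma_{ab}(y)\,dx^adx^b+h_{ij}(y)\,dy^idy^j,\qquad x^a=(t,z)\in\mathbb{R}^2, \lb{metric}
\eq
where $\gamma$ is Lorentzian and $h$ is a Riemannian metric on a connected surface $\Sigma$, with covariant derivative $D_i$. The metric is taken to be $C^1$ and piecewise smooth, so that the density may jump at the surface of the source. We put
\bq
W=\sqrt{-\det\gamma},\qquad K_i=\frac12\gamma^{-1}\partial_i\gamma,\qquad \LL f=\frac1W D^i(WD_if).
\eq
The matrices $K_i$ are self-adjoint with respect to $\gamma$ and have trace $\partial_i\ln W$. The standard reduction with two Killing vectors \cite{Geroch} gives $R_{ai}=0$ and
\bqn
R^a{}_b=-W^{-1}D^i(WK_i)^a{}_b, \lb{Rab}\\
R_{ij}=\frac12R^{(h)}h_{ij}-D_iD_j\ln W-{\rm tr}(K_iK_j). \lb{Rij}
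\eqn
We write the Einstein equations as $G=\kappa T$ with $\kappa=8\pi$. Unless stated otherwise $\Lambda=0$. When it is present, we include it in $T$ as a term $-\Lambda g/\kappa$. If $\Pi=T^i{}_i$ is the sum of the two transverse pressures, the trace of (\ref{Rab}) is
\bq
\LL\ln W=W^{-1}D^iD_iW=\kappa\Pi. \lb{W}
\eq

Let $n_\pm$ be future null vectors in the $(t,z)$ plane with $\gamma(n_+,n_-)=-2$, and let $T_\pm=T(n_\pm,n_\pm)$. The signs of $T_\pm$ and the product $T_+T_-$ are independent of the boost $n_\pm\to\lambda^{\pm1}n_\pm$, and $\Lambda$ does not contribute to them. Our energy condition is
\bq
T_\pm\ge0\quad\mbox{everywhere},\qquad T_+\not\equiv0,\qquad T_-\not\equiv0. \lb{E}
\eq
A fluid with density $\mu$, axial pressure $p_z$ and rapidity $\chi$ has
\bq
u=\frac12\left(e^{\chi}n_++e^{-\chi}n_-\right),\qquad T_\pm=(\mu+p_z)e^{\mp2\chi}. \lb{u}
\eq
It satisfies (\ref{E}) whenever $\mu+p_z$ is non-negative and not identically zero, whatever the function $\chi$.

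\subsection{Cylindrical symmetry}

Now let $h=dr^2+L^2d\phi^2$, with $\gamma$ and $L$ depending only on $r$. A prime denotes $d/dr$, and $K=K_r$. We transport $n_\pm$ parallelly along the radius, so that $n_\pm'=-Kn_\pm$, and define
\bq
V=WL,\quad X=LW',\quad Y=WL',\quad P_\pm=-V\gamma(n_\pm,Kn_\pm).
\eq
Let $\theta^\pm$ be the forms with $\theta^\pm(n_\pm)=2$ and $\theta^\pm(n_\mp)=0$, so that $\gamma=-\theta^+\theta^-$. The definitions give
\bq
2VKn_\pm=Xn_\pm+P_\pm n_\mp,\qquad 2V(\theta^\pm)'=X\theta^\pm+P_\mp\theta^\mp. \lb{frame}
\eq
When $P_\pm$ is differentiated, the term from $\gamma'=2\gamma K$ cancels the two terms from $n_\pm'$. Thus $P_\pm'=-\gamma(n_\pm,(VK)'n_\pm)$, which by (\ref{Rab}) is $VR_{ab}n_\pm^an_\pm^b$. Adding (\ref{W}), the equation for $R^\phi{}_\phi=-Y'/V$ and that for $G_{rr}=\det K+XY/V^2$, we have the complete system
\bqn
P_\pm'=\kappa VT_\pm, \lb{P}\\
X'=\kappa V(p_r+p_\phi), \lb{X}\\
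Y'=\frac{\kappa}{2}V\left(T^a{}_a+p_r-p_\phi\right), \lb{Y}\\
X(X+4Y)-P_+P_-=4\kappa V^2p_r. \lb{C}
\eqn
On a regular axis, with $W(0)=1$, we have $X=P_\pm=0$ and $Y=1$.

\subsection{The three vacuum classes}

Outside the matter $P_\pm$ are constant, for any $\Lambda$. With $d\tau=dr/V$ and $\theta^\pm=\sqrt W\vartheta^\pm$, (\ref{frame}) becomes $d\vartheta^\pm/d\tau=P_\mp\vartheta^\mp/2$. A constant boost multiplies $P_\pm$ by $\lambda^{\pm2}$, so there are three cases. In what follows $\bar t$ and $\bar z$ are constant linear combinations of $t$ and $z$.

\begin{itemize}
\item {\it Static class.} If $P_+P_->0$, or if both vanish, we can set $P_+=P_-=P$. Then
\bq
\gamma=W\left(-e^{P\tau}d\bar t^{\,2}+e^{-P\tau}d\bar z^2\right). \lb{static}
\eq
\item {\it Null class.} If exactly one of them vanishes, say $P_+$, we can take $\vartheta^-=2d\bar t$ and $\vartheta^+=d\bar z+P_-\tau d\bar t$. Then
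\bq
\gamma=-2Wd\bar t\,(d\bar z+P_-\tau d\bar t\,). \lb{null}
\eq
\item {\it Lewis class.} If $P_+P_-<0$ we can set $P_+=-P_-$. The pair $\vartheta^\pm$ then rotates uniformly with $\tau$, and the light cones turn over and over in the $(t,z)$ plane. This is the exotic family of \cite{GT}.
\end{itemize}

For $\Lambda=0$, $X$ and $Y$ are also constant, and
\bq
W\propto e^{X\tau},\quad L\propto e^{Y\tau},\quad V'=X+Y,\quad P_+P_-=X(X+4Y). \lb{vac}
\eq
We call the vacuum {\it open} if $X+Y>0$. It then extends to $r=\infty$, and $\tau$ grows like $\ln r$.

The metric of \cite{CCSS}, with Lewis parameters $a,b,c,n$, uses the radius $\rho=W$ and has $n^2=P_+P_-/X^2$. For real parameters its $(t,z)$ part is $-a\rho^{1-n}d\bar t^{\,2}+a^{-1}\rho^{1+n}d\bar z^2$, where $\bar t=t+bz$ and $\bar z=z\pm c\bar t/n$. Since $z$ is not periodic this transformation is global, unlike its counterpart for rotation. The issue is therefore which class, and which exponents, a source can produce.

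\section{Physical analysis}

\subsection{The Levi-Civita exterior}

Consider a source with a regular axis, contained in $r\le r_s$. Integrating (\ref{P}) and using (\ref{E}), we find in the exterior
\bq
P_\pm=\kappa\int_0^{r_s}VT_\pm\,dr>0.
\eq
The exterior is thus of the static class, with $P=\sqrt{P_+P_-}>0$.

For $\Lambda=0$, (\ref{vac}) gives $X\ne0$ and
\bq
4(X+Y)=3X+P^2/X. \lb{sign}
\eq
If $X<0$, then $V$ reaches zero at a finite distance and space closes up. If $X>0$ the exterior is open. In that case we put
\bq
\sigma=\frac{X}{X+P},\qquad \varrho^{4\sigma^2}\propto W. \lb{sigma}
\eq
After constant rescalings, (\ref{static}) and (\ref{vac}) give the Levi-Civita metric
\bq
ds^2=-\varrho^{4\sigma}d\bar t^{\,2}+\varrho^{4\sigma(2\sigma-1)}(d\varrho^2+d\bar z^2)+C^{-2}\varrho^{2-4\sigma}d\phi^2, \lb{LC}
\eq
with a constant $C$. Our $\sigma$ is the usual mass parameter; the one denoted by this letter in \cite{CCSS} is $1/(4\sigma)$. Integrating (\ref{X}) as well, we arrive at the following.

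\begin{result}\lb{r1}
The exterior of a translating cylinder with a regular axis which satisfies (\ref{E}) is globally static, for any shear and any $\Lambda$. If $\Lambda=0$ and the exterior has infinite radial extent, it is (\ref{LC}) with $0<\sigma<1$ and
\bq
\frac1\sigma=1+\frac{\left(\int_0^{r_s}VT_+\,dr\int_0^{r_s}VT_-\,dr\right)^{1/2}}{\int_0^{r_s}V(p_r+p_\phi)\,dr}.
\eq
\end{result}

The same integration covers the cases in which $T_\pm\ge0$ but (\ref{E}) fails. If just one of $T_\pm$ vanishes identically the exterior is of the null class, as for Bonnor's beam of light \cite{Bonnor}. If both do, it is static with $P=0$. The Lewis class always requires a violation of the null energy condition.

\subsection{Geodesics parallel to the axis}

A particle at fixed $r$ and $\phi$ with constant rapidity $\chi$ has, by (\ref{frame}), the radial acceleration
\bq
a_r=-\gamma(u,Ku)=\frac{2X+e^{2\chi}P_++e^{-2\chi}P_-}{4V}. \lb{acc}
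\eq
In the open exteriors of Result \ref{r1} all three terms are positive. Null lines at fixed $r$ and $\phi$ are not geodesic either, since $P_\pm\neq0$. Hence no free particle can stay at rest or move parallel to the axis. The resting and axial geodesics of \cite{CCSS} can occur in such an exterior only as spacelike curves.

\subsection{Sources of arbitrary cross section}\lb{s:general}

We return to (\ref{metric}) and assume no symmetry of $\Sigma$. We call the spacetime {\it asymptotically cylindrical} if $\Sigma$ is diffeomorphic to a plane and, outside a compact set, has polar coordinates $(r,\phi)$ with the following property. For some open vacuum $g_0$ of section 2.3, of any class, the components of $g-g_0$ in the coframe $(\theta^\pm,dr,Ld\phi)$ of $g_0$ are $o(1/\tau)$, uniformly in $\phi$. Any decay faster than $1/\ln r$ suffices, and nothing is required of the derivatives. Here and in section \ref{s:bound}, $X$, $Y$, $P_\pm$, $V$ and $\tau$ refer to $g_0$, and (\ref{E}) is assumed.

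\subsubsection{The light cones.}

Wherever $\partial_z$ is spacelike we can write
\bq
\gamma=\frac{2W}{\alpha+\beta}(dz-\alpha\,dt)(dz+\beta\,dt),\qquad \alpha+\beta>0. \lb{ab}
\eq
The null vectors are $l_+=\partial_t+\alpha\partial_z$ and $l_-=\partial_t-\beta\partial_z$, so $\alpha$ and $\beta$ are the coordinate speeds of light in the two directions. We take $n_\pm=l_\pm\sqrt{2/[W(\alpha+\beta)]}$.

Let $\omega=dz-\alpha\,dt$, so that $\gamma(l_+,\cdot)=W\omega$. Differentiating $\gamma(l_+,l_+)=0$ and $\gamma(l_+,\partial_z)=W$ gives
\bq
\omega(K_il_+)=-D_i\alpha,\qquad 2W\omega(K_i\partial_z)=D_iW-\gamma_{zz}D_i\alpha. \lb{aux}
\eq
The trace of $K_i$ in the basis $(l_+,\partial_z)$ is $dt(K_il_+)+\omega(K_i\partial_z)=D_i\ln W$. We multiply the first relation in (\ref{aux}) by $W$, take its divergence and use (\ref{Rab}), obtaining
\bqn
W\LL\alpha&=&R_{ab}l_+^al_+^b+WD^i\alpha\left[dt(K_il_+)-\omega(K_i\partial_z)\right]\nonumber\\
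&=&R_{ab}l_+^al_+^b+\gamma_{zz}|D\alpha|^2.
\eqn
The reflection $z\to-z$ gives the equation for $\beta$. Thus
\bqn
\LL\alpha=\frac{2|D\alpha|^2}{\alpha+\beta}+\frac\kappa2(\alpha+\beta)T_+, \lb{alpha}\\
\LL\beta=\frac{2|D\beta|^2}{\alpha+\beta}+\frac\kappa2(\alpha+\beta)T_-, \lb{beta}
\eqn
and consequently
\bq
\LL\ln(\alpha+\beta)=\frac{|D(\alpha-\beta)|^2}{(\alpha+\beta)^2}+\frac\kappa2(T_++T_-). \lb{sum}
\eq

We do not yet know that any one Killing vector is spacelike on all of $\Sigma$, so we describe the cones by angles. Measure the polar angle in the $(t,z)$ plane from $\partial_t$ towards $\partial_z$. As $\Sigma$ is simply connected, the future cone at each point is an interval $(\psi_-,\psi_+)$, where $\psi_\pm$ are continuous real functions on $\Sigma$ and $0<\psi_+-\psi_-<\pi$.

Near any point we may use (\ref{ab}) in a positively oriented Killing basis whose first vector is future timelike and whose second is spacelike. There $\psi_+$ is a strictly increasing function of $\alpha$, and $\LL\alpha\ge0$. By the strong maximum principle (\cite{GiTr}, Theorem 8.19), a weak solution of $\LL\alpha\ge0$ which attains its maximum inside a connected domain is constant. Therefore the set where $\psi_+$ equals its supremum is open as well as closed. If it were not empty, $\psi_+$ would be constant and (\ref{alpha}) would give $T_+\equiv0$. Arguing in the same way with $\beta$, we have:

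\begin{quote}
(A) $\psi_+$ does not attain its supremum, and $\psi_-$ does not attain its infimum.
\end{quote}

In particular, if $\psi_+$ has a limit at infinity it lies strictly below this limit everywhere, and if $\psi_-$ has a limit it lies strictly above it.

We also need a Liouville property. Let $f$ be locally Lipschitz and bounded above, with $\LL f\ge0$ weakly. Then $q=e^f$ is bounded and $\LL q\ge0$. Let $\zeta$ be equal to $1$ inside the circle $\tau=\tau_1$, to $0$ outside $\tau=2\tau_1$, and linear in $\tau$ between them. Multiplying $\LL q\ge0$ by $W\zeta^2q$, integrating by parts and using the Cauchy--Schwarz inequality, we get
\bq
\int_\Sigma W\zeta^2|Dq|^2\le4\int_\Sigma Wq^2|D\zeta|^2\le\frac{\rm const}{\tau_1^2}\int_{\tau_1}^{2\tau_1}d\tau.
\eq
The right side tends to zero as $\tau_1\to\infty$. Hence:

\begin{quote}
(B) a function which is bounded above and satisfies $\LL f\ge0$ on $\Sigma$ is constant.
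\end{quote}

\subsubsection{The asymptotic field.}

We examine the three classes in turn. For the last two we use the coordinates $\bar t,\bar z$ of $g_0$ and drop the bars.

Suppose that $g_0$ is of the Lewis class. Far out, its timelike vector $n_++n_-$ is also timelike for $\gamma$, and the angle of this vector tends to $+\infty$ or to $-\infty$. Both $\psi_+$ and $\psi_-$ then do the same. In the first case $\psi_-$ attains its infimum, and in the second $\psi_+$ attains its supremum. Either contradicts (A).

Suppose that $g_0$ is of the null class (\ref{null}). The asymptotic condition says that the future null directions of $\gamma$ have components $(\vartheta^+,\vartheta^-)$ equal to $(1,o(1/\tau))$ and $(o(1/\tau),2)$. They are therefore spanned by
\bq
o(1/\tau)\,\partial_t+[1+o(1)]\,\partial_z,\qquad \partial_t-[P_-\tau+o(1)]\,\partial_z. \lb{dirs}
\eq
If $P_-<0$, both $\psi_\pm$ tend to $\pi/2$. Then (A) gives $\psi_+<\pi/2<\psi_-$, which is impossible. If $P_->0$, then $\psi_\pm\to\pm\pi/2$ and (A) gives $|\psi_\pm|<\pi/2$. Thus $\partial_z$ is spacelike everywhere, and (\ref{dirs}) shows that $\alpha/\tau\to+\infty$ while $\beta=O(\tau)$. For $r\ge r_1$, with $r_1$ large, we then have $\alpha>0$ and $\alpha+\beta\le4\alpha/3$, and (\ref{alpha}) gives
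\bq
\LL\left(-\alpha^{-1/2}\right)=\frac12\alpha^{-3/2}\left(\LL\alpha-\frac{3|D\alpha|^2}{2\alpha}\right)\ge0.
\eq
Choose $\epsilon>0$ smaller than the minimum of $\alpha^{-1/2}$ on $r=r_1$. Let $f=\max(-\alpha^{-1/2},-\epsilon)$ for $r\ge r_1$ and $f=-\epsilon$ elsewhere. This function is negative, satisfies $\LL f\ge0$ weakly on $\Sigma$, and tends to zero at infinity. This contradicts (B).

Only the static class (\ref{static}) remains. Far out, $\partial_t$ is timelike and $\partial_z$ is spacelike, so we may take $|\psi_\pm|<\pi/2$ outside a compact set. By (A) this inequality holds everywhere. Therefore (\ref{ab}) is valid on all of $\Sigma$, and
\bq
\ln(\alpha+\beta)=P\tau+O(1),\qquad \ln W=X\tau+O(1). \lb{growth}
\eq
If $P\le0$, then (\ref{sum}) and (B) make $\ln(\alpha+\beta)$ constant, and so $T_\pm\equiv0$, against (\ref{E}). Hence $P>0$. Since $g_0$ is open, (\ref{sign}) gives $X>0$. With (\ref{sigma}) we have proved the following.

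\begin{result}\lb{r2}
If an asymptotically cylindrical translating spacetime satisfies (\ref{E}), its asymptotic field is the Levi-Civita metric (\ref{LC}) with $0<\sigma<1$. The source may have any cross section and any velocity distribution.
\end{result}

\subsection{Mass and pressure}\lb{s:bound}

In the setting of Result \ref{r2}, suppose that for some constant $\Omega>0$
\bq
\Pi\le\Omega\sqrt{T_+T_-}. \lb{Om}
\eq
For an axially symmetric fluid this reads $p_r+p_\phi\le\Omega(\mu+p_z)$. Put $f=\Omega\ln(\alpha+\beta)-\ln W$. From (\ref{W}) and (\ref{sum}),
\bqn
\LL f&=&\Omega\frac{|D(\alpha-\beta)|^2}{(\alpha+\beta)^2}+\frac{\kappa\Omega}{2}\left(\sqrt{T_+}-\sqrt{T_-}\right)^2\nonumber\\
&&+\kappa\left(\Omega\sqrt{T_+T_-}-\Pi\right)\ \ge\ 0, \lb{three}
\eqn
while (\ref{growth}) gives $f=(\Omega P-X)\tau+O(1)$. If $X>\Omega P$, then $f\to-\infty$, which contradicts (B). Hence $X\le\Omega P$, that is, $\sigma\le\Omega/(1+\Omega)$. In the case of equality $f$ is bounded, hence constant, and each of the three terms in (\ref{three}) vanishes.

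A perfect fluid has $\Pi=2p$ and $\sqrt{T_+T_-}=\mu+p$. If $0\le p\le w\mu$ with $w>0$, it obeys (\ref{Om}) with $\Omega=2w/(1+w)$. Suppose that equality holds in the bound. The first term of (\ref{three}) shows that $l_++l_-$ is a Killing vector, of norm $\nu>0$ say. The second shows that the fluid moves along it, and the third that $p=w\mu$. The Euler equation $D_ip=-(\mu+p)D_i\ln\nu$ then makes $p\,\nu^{1+1/w}$ constant on each component of the set $p>0$. The pressure is continuous by the junction conditions, so such a component has no boundary and the fluid fills all of $\Sigma$. We conclude as follows.

\begin{result}\lb{r3}
Under the hypotheses of Result \ref{r2}, condition (\ref{Om}) implies $\sigma\le\Omega/(1+\Omega)$. In particular, a translating perfect fluid of bounded cross section with $0\le p\le w\mu$ satisfies
\bq
0<\sigma<\frac{2w}{1+3w}. \lb{bound}
\eq
\end{result}

For small $w$ the bound is $2w$, the line mass of the Newtonian isothermal cylinder \cite{Ostriker}. For $w=1$ it is the value $1/2$ known for static, axially symmetric fluids \cite{BLSZ}, and for every $w<1$ it is smaller. Thus $p\le\mu/3$ implies $\sigma<1/3$. Likewise $p\le\mu/5$ implies $\sigma<1/4$, the range in which (\ref{LC}) has timelike circular geodesics.

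\subsection{Translating fluid sources}\lb{s:sources}

\subsubsection{Interior solutions.}

Consider a cylindrical fluid (\ref{u}) with $p_r=p_\phi=p$ and $\mu+p_z>0$. We introduce a radial coordinate $m$ by $m'=\kappa V(\mu+p_z)$ and $m(0)=0$, and denote $d/dm$ by a dot. Equations (\ref{P})--(\ref{Y}) become
\bq
\dot P_\pm=e^{\mp2\chi},\qquad \dot X=\frac{2p}{\mu+p_z},\qquad \dot Y=\frac{p_z-\mu}{2(\mu+p_z)}. \lb{s1}
\eq
Where $p\ne0$, the constraint (\ref{C}) is equivalent to
\bq
\frac{1}{\kappa V^2(\mu+p_z)}=H,\qquad H\equiv\frac{2\dot X}{F},\qquad F\equiv X(X+4Y)-P_+P_-. \lb{s2}
\eq
The metric then follows from
\bqn
\dot W=XHW,\qquad \dot L=YHL,\qquad \dot r=WLH,\nonumber\\
2\dot\theta^\pm=H\left(X\theta^\pm+P_\mp\theta^\mp\right). \lb{s3}
\eqn

Conversely, choose any smooth $X(m)$, $Y(m)$ and $\chi(m)$ with $X(0)=0$, $\dot X(0)\ne0$ and $Y(0)=1$. Integrating $\dot P_\pm$ from $P_\pm(0)=0$ determines $F$ and $H$. The linear equations (\ref{s3}), with $W=1$ and $\theta^\pm=dt\pm dz$ at $m=0$, determine the metric. Finally (\ref{s1}) and (\ref{s2}) determine $\mu$, $p$ and $p_z$. All of (\ref{P})--(\ref{C}) then hold, for as long as $H$ is smooth and positive. By (\ref{s1}) the fluid is perfect precisely when
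\bq
Y=1+\frac12(X-m). \lb{perfect}
\eq

The axis of these solutions is regular. Indeed $F=4\dot X(0)m+O(m^2)$, so $2mH$ is smooth and equals $1$ at $m=0$. Thus $W$ and $\theta^\pm$ are smooth in $m$, and $L=\sqrt m\,\ell(m)$ with $\ell$ smooth and positive. The constant $\ell(0)$ is a free length scale. With $x=\sqrt m$,
\bq
h=\ell^2\left[(2mHW)^2dx^2+x^2d\phi^2\right].
\eq
This is smooth at $x=0$, because $2mHW$ is a smooth function of $x^2$ equal to $1$ there.

If $v=(e^\chi n_+-e^{-\chi}n_-)/2$, the only independent component of the shear is the one along $\partial_r$ and $v$. It equals
\bq
\frac12\left[\chi'-\gamma(u,Kv)\right]=\frac{\chi'}{2}+\frac{1}{4V}\int_0^m\sinh2[\chi(m)-\chi(\tilde m)]\,d\tilde m, \lb{shear}
\eq
and is positive off the axis whenever $\chi$ is strictly increasing.

\subsubsection{Sharpness of the bound.}

Take $k>0$, an integer $N\ge1$ and a constant $M>0$ to be fixed below. For $s=m/M\in[0,1]$ we choose
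\bq
\chi=ks,\qquad X=M\xi(s),\qquad \xi=\Omega\left(s-\frac{s^{N+1}}{N+1}\right). \lb{family}
\eq
Then
\bq
P_\pm=Me^{\mp ks}S,\qquad S=\frac{\sinh ks}{k},\qquad \frac{2p}{\mu+p_z}=\Omega\left(1-s^N\right). \lb{family2}
\eq

First let $\Omega=2w/(1+w)$ with $0<w\le1$, and impose (\ref{perfect}). We find
\bq
F=M\xi\,(4-ME),\qquad E=\frac{S^2}{\xi}+2s-3\xi, \lb{FE}
\eq
where $E$ is smooth on $[0,1]$ and $E(0)=0$. Since $\xi$ is concave and $S$ is convex, and both vanish at $s=0$, we have $\xi_s/\xi\le1/s\le S_s/S$, where the subscript denotes $d/ds$. For $s>0$ we also have $S>s$, $S_s>1$, $\xi\le\Omega s$ and $\xi_s\le\Omega\le1$. Therefore
\bq
E_s\ge\frac{SS_s}{\xi}+2-3\xi_s>\frac1\Omega+2-3\Omega\ge0.
\eq
We now set $M=4/E(1)$. Then $F$ is positive for $0<s<1$ and has a simple zero at $s=1$. The same is true of $\dot X=\Omega(1-s^N)$, so $H$ is smooth and positive on $0<s\le1$.

The solution is thus regular up to $s=1$, which lies at a finite proper radius. By (\ref{family2}) it has $\mu>0$ and $0\le p\le w\mu$, and the pressure vanishes at $s=1$. As $F=0$ there, the boundary values of $W$, $L$, $\theta^\pm$, $X$, $Y$ and $P_\pm$ are data for a vacuum solution, and the joined metric is $C^1$ in $r$. The exterior is open because $X>0$, and (\ref{sigma}) gives
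\bq
\frac1\sigma=1+\frac1\Omega\,\frac{N+1}{N}\,\frac{\sinh k}{k}. \lb{range}
\eq
As $N$ and $k$ vary, the right side takes every value greater than $1+1/\Omega$.

For arbitrary $\Omega>0$ we replace (\ref{perfect}) by $Y=1-X$. Then (\ref{FE}) holds with $E=S^2/\xi+3\xi$, for which $E_s\ge SS_s/\xi>0$. The rest of the argument and (\ref{range}) are unchanged. Now (\ref{s1}) gives $\mu-p_z=4p\ge0$. Together with $\mu+p_z>0$ this implies $\mu>2p$ and $|p_z|\le\mu$, so the dominant energy condition holds. Hence the bounds cannot be improved.

\begin{result}\lb{r4}
For $0<w\le1$, every $\sigma$ in the range (\ref{bound}) is produced by a regular shearing perfect fluid cylinder of finite radius with $0\le p\le w\mu$. For any $\Omega>0$, every $\sigma$ with $0<\sigma<\Omega/(1+\Omega)$ is produced by a regular shearing cylinder obeying (\ref{Om}) and the dominant energy condition. In particular the whole range $0<\sigma<1$ occurs.
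\end{result}

Inside these sources the translation cannot be removed. By (\ref{frame}), $K$ has distinct eigenvalues off the axis, and its timelike eigenvector has rapidity $\frac14\ln(P_-/P_+)=\chi/2$ in the parallel frame. If a linear change of $t$ and $z$ made $\gamma$ diagonal on some interval, the unit eigenvectors would be parallel along $r$ there, and this rapidity would be constant. The frame selected by the field is thus dragged, in this family with half the rapidity of the fluid, and the dragging stops at the surface.

\section{Translating dust}

\subsection{Dust without axial symmetry}

Let $\Lambda=0$ and $T_{ij}=0$ in (\ref{metric}). This covers any number of dust streams moving along $z$. We assume neither an energy condition nor an asymptotic form, and the matter may extend to infinity. We require only that $\Sigma$ be complete and that the area of its geodesic discs grow at most quadratically with the radius. On such a surface every positive harmonic function is constant \cite{CY}. By (\ref{W}), $W$ is then constant.

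The $K_i$ are now traceless. In any local representation (\ref{ab}), the first relation in (\ref{aux}) and its mirror image give
\bq
K_il_+=\frac{D_i\alpha}{\alpha+\beta}\,l_-,\qquad K_il_-=\frac{D_i\beta}{\alpha+\beta}\,l_+.
\eq
Since $T_{ij}=0$, the Einstein equations make $R_{ij}$ proportional to $h_{ij}$. By (\ref{Rij}), so is
\bq
{\rm tr}(K_iK_j)=\frac{D_i\alpha\,D_j\beta+D_j\alpha\,D_i\beta}{(\alpha+\beta)^2}.
\eq
This quadratic form vanishes on a non-zero vector annihilated by $d\alpha$, so the factor of proportionality is zero. At each point, therefore, $d\alpha=0$ or $d\beta=0$.

Suppose that $T_+T_-\ne0$ on an open set. By (\ref{alpha}), $d\alpha$ cannot vanish throughout that set, so it is non-zero on a smaller open set. There $d\beta=0$, and (\ref{beta}) gives $T_-=0$, a contradiction. For dust $T_+T_-=\mu^2$, and for several streams $T_+T_->0$ wherever one of them is present. Hence no dust can be present.

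\subsection{Dust with a cosmological constant}

Consider finally a dust cylinder of density $\mu_d\ge0$ with a regular axis and any $\Lambda$. It is equivalent to a perfect fluid with $p=-\Lambda/\kappa$ and $\mu+p=\mu_d$. Dust moves on geodesics, so wherever $\mu_d>0$ equation (\ref{acc}) requires
\bq
2X+e^{2\chi}P_++e^{-2\chi}P_-=0. \lb{geo}
\eq
Inside the dust and off the axis, (\ref{P}) gives $P_\pm>0$, while (\ref{X}) gives $X=-2\Lambda\int_0^rV\,dr$. Thus (\ref{geo}) is impossible for $\Lambda\le0$.

For $\Lambda>0$, choose any smooth $\chi(m)$, and define $X$ by (\ref{geo}) and $Y$ by (\ref{perfect}). Then $X(0)=0$ and $\dot X(0)=-1$, so section \ref{s:sources} provides a regular perfect fluid around the axis, with $\mu+p>0$. Its acceleration vanishes, so by the Euler equation its pressure is constant. On the axis (\ref{s1}) and (\ref{s2}) give $\kappa p=-1/\ell(0)^2$. With $\ell(0)=\Lambda^{-1/2}$ the solution is therefore dust with the prescribed cosmological constant. For example, $\chi=km$ gives
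\bq
X=-\frac{\sinh2km}{2k},\qquad P_\pm=e^{\mp km}\frac{\sinh km}{k},\qquad \kappa\mu_d=\frac{2\Lambda}{\cosh2km}.
\eq
For $k>0$ the shear (\ref{shear}) is not zero, and the limit $k\to0$ is the Einstein static universe. As dust exerts no pressure, the solution can be joined to vacuum at any radius in its domain. By Result \ref{r1} the exterior is static, and so it is a Linet--Tian field. For $k=0$ this junction was made by Griffiths and Podolsk\'y \cite{GP}. We have thus shown the following.

\begin{result}\lb{r5}
For $\Lambda=0$ there is no translating dust, with or without axial symmetry, on a complete transverse surface of at most quadratic area growth. Translating dust cylinders with a regular axis exist if and only if $\Lambda>0$, and their rapidity profile near the axis can then be prescribed freely.
\end{result}

\section{Conclusions}

The vacuum metrics for rotation and for translation are locally the same, but their sources select different members of the family. Rotating dust can produce the Lewis class. A regular translating cylinder satisfying (\ref{E}) produces only a globally static field. This settles the question raised in \cite{CCSS}: the parameters $b$ and $c$ can be removed from the exterior whatever the shear, and an open exterior holds no free particle at rest. Shear drags frames within the matter, but outside it only affects the constants of the static metric.

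The absence of translating dust for $\Lambda=0$ corresponds to the limit $w\to0$ of the inequality $\sigma<2w/(1+3w)$. For $w\le1$ this inequality gives the exact range of the mass parameter of perfect fluid sources. Neither it nor the static character of the far field depends on axial symmetry.

Without axial symmetry, Results \ref{r2} and \ref{r3} assume that the field approaches some cylindrical vacuum. We have not derived this behaviour from the field equations. Sources which both rotate and translate are not of the form (\ref{metric}) and require a separate study.

\end{document}
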